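# Chern–Weil theory for compact Lie $n$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct connections on principal bundles for every compact Lie $n$-group $\mathcal G$, with no fake-flatness condition and no extra structure on $\mathcal G$. This notion of connection is characterized by a universal property, and every bundle has one. We determine all gauge-invariant differential forms and prove that they compute the real cohomology of $B\mathcal G$. We also classify compact Lie $n$-groups, and show that for every smooth $\infty$-group the classifying space classifies bundles on manifolds up to isomorphism.

## 1. Introduction

The theory of principal $G$-bundles rests on three facts. Bundles are classified by maps to $BG$. Every bundle has a connection. If $G$ is compact, the invariant polynomials in the curvature are exactly the real characteristic classes (H. Cartan).

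Baez and Stevenson [BS] extended the first fact to well-pointed topological 2-groups. They computed the rational characteristic classes of string 2-bundles and asked for a description by curvature. We prove the first fact for all higher groups and the other two for all compact Lie $n$-groups.

### Previous results

Classification theorems are known for topological 2-groups, 2-categories and simplicial groups under point-set hypotheses [BS, BBK, St], and for Lie 2-groups [NW]. For arbitrary smooth $\infty$-groups the classification is known up to *concordance* [BBP; SS, Theorem 4.1.12].

For connections, the definition itself has been the obstacle.

- The papers [SSS, FSS1] construct $L_\infty$-valued connections and Chern–Weil homomorphisms, notably for the string and fivebrane groups. String connections are also treated in [W1].
- Bunk, Müller, Nuiten and Szabo [BMNS] define connections in great generality, but these are *fake-flat*. For the string 2-group, fake flatness forces the underlying ordinary connection to be flat.
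- Fake flatness can be removed by choosing an *adjustment* on the group. This has been worked out for 2-groups [RSW, LW] and 3-groups [GST]. Waldorf [W2], building on [T], proved that adjusted connections exist for smoothly separable central crossed modules with an adapted adjustment.
- Borsten et al. [B+] prove existence for a wider class of connections, whose curvature has additional components on overlaps. They list an intrinsic origin of adjustments, and the relation to Chern–Weil theory, as open.

For ordinary Lie groups, Freed and Hopkins [FH] showed that Chern–Weil forms are the only natural forms of a connection.

### Results

A *stack* is a sheaf of spaces on the site of smooth manifolds. A *smooth $\infty$-group* $\mathcal G$ is a group object in stacks. Topological 2-groups and simplicial topological groups give examples, through their sheaves of continuous maps. A principal $\mathcal G$-bundle on $M$ is a map from $M$ to the delooping $\mathbf B\mathcal G$ [NSS]. We write $H^1(M,\mathcal G)$ for the set of isomorphism classes of bundles, and $B\mathcal G$ for the homotopy type of $\mathbf B\mathcal G$.

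**Theorem A.** *For every smooth $\infty$-group $\mathcal G$ and every manifold $M$, the natural map $H^1(M,\mathcal G)\to[M,B\mathcal G]$ is a bijection.*

By a *Lie $n$-group* we mean a smooth $\infty$-group whose homotopy sheaves
$$G_k=\pi_k\mathbf B\mathcal G$$
are finite-dimensional Lie groups and vanish for $k>n$. It is *compact* if all $G_k$ are compact. Examples are the string 2-groups (including the Fréchet model used in [BS]), categorical tori, and the groups of higher $U(1)$-gerbes. Put $K=G_1$. It acts on each Lie algebra $\mathfrak g_k=\operatorname{Lie}G_k$.

Connections come in smooth families. We therefore use stacks on the site of *foliated* manifolds, and $\Omega^q$ denotes the sheaf of forms along the leaves. An ordinary manifold is foliated by its components. Call a stack $\mathcal Y$ over $\mathbf BK$ **fine** if
$$H^p(\mathcal Y;\Omega^q\otimes V)=0\qquad(p>0,\ q\ge0)$$
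for every finite-dimensional real representation $V$ of $K$. Foliated manifolds are fine, by partitions of unity.

Let $\operatorname{Sym}$ denote the free graded-commutative algebra, and let $\mathfrak g_j^*[-j-1]$ be $\mathfrak g_j^*$ placed in degree $j+1$. Put
$$\mathrm{Pol}_k=\operatorname{Sym}\Big(\bigoplus_{j\le k}\mathfrak g_j^*[-j-1]\Big),\qquad I(\mathcal G)=(\mathrm{Pol}_n)^K .$$
Our main result is the following.

**Theorem B.** *Let $\mathcal G$ be a compact Lie $n$-group. There is a fine stack $\mathbf B_\nabla\mathcal G\to\mathbf B\mathcal G$ with the properties below. A lift of a bundle $P\colon M\to\mathbf B\mathcal G$ to $\mathbf B_\nabla\mathcal G$ is called a connection on $P$.*

1. **Uniqueness.** *Every map from a fine stack to $\mathbf B\mathcal G$ lifts to $\mathbf B_\nabla\mathcal G$, and every endomorphism of $\mathbf B_\nabla\mathcal G$ over $\mathbf B\mathcal G$ is an equivalence. Up to equivalence, it is the only fine stack over $\mathbf B\mathcal G$ with these two properties.*

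2. **Existence.** *Every bundle on a manifold has a connection, and its space of connections is contractible.*

3. **Curvature.** *A connection has global curvature forms $F_{k+1}$, $1\le k\le n$, of degree $k+1$, with values in the bundle associated with $\mathfrak g_k$. On the trivial bundle, arbitrary forms $A_k\in\Omega^k(M)\otimes\mathfrak g_k$ define a connection, and every connection is isomorphic to one of these. There are fixed polynomials $c_k$ such that*
$$F_2=dA_1+\tfrac12[A_1,A_1],\qquad F_{k+1}=dA_k+c_k(A_1,dA_1,\dots,A_{k-1},dA_{k-1})\quad(k\ge2).$$

4. **Invariants.** *Evaluation on the curvatures identifies $I(\mathcal G)$ with the algebra of all differential forms attached to connections that are invariant under isomorphism and natural under pullback. Its differential is given by the usual Bianchi identity for $F_2$ and by polynomial identities $dF_{k+1}=b_k(F_2,\dots,F_k)$ for $k\ge2$.*

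5. **Cartan's theorem.** *There is a ring isomorphism*
$$H^*(I(\mathcal G),d)\cong H^*(B\mathcal G;\mathbb R).$$
*If $[\omega]$ corresponds to $c$, then $\omega(F_2,\dots,F_{n+1})$ represents $c(P)$ for every connection on every bundle $P$.*

The last theorem classifies the groups to which this applies, and reduces noncompact groups to them.

**Theorem C.**

1. *Fix a compact Lie group $K$. Consider the stacks $\mathbf B\mathcal G\to\mathbf BK$, where $\mathcal G$ is a compact Lie $n$-group with $G_1=K$. Passing to homotopy types identifies their homotopy category over $\mathbf BK$ with the homotopy category of fibrations over $BK$ whose fibre $\Phi$ satisfies the following conditions: $\Phi$ is simply connected with finitely generated homotopy groups, $\pi_2\Phi$ is finite, $\pi_{n+1}\Phi$ is torsion-free, and $\pi_i\Phi=0$ for $i>n+1$.*

2. *Let $\mathcal G$ be a Lie $n$-group such that each $G_k$ has finitely many components. Then some homomorphism $\mathcal G^c\to\mathcal G$ from a compact Lie $n$-group induces an equivalence $B\mathcal G^c\simeq B\mathcal G$.*

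Part 1 extends the classification of central extensions of $K$ by $\mathbf BU(1)$ in terms of $H^4(BK;\mathbb Z)$ [SP]. In the setting of part 2, Theorem A shows that every $\mathcal G$-bundle reduces to $\mathcal G^c$. Theorem B then computes all its real characteristic classes by curvature. Some such reduction is necessary already for $n=1$, since flat $SL_2(\mathbb R)$-bundles can have nonzero Euler class.

The construction lifts the Postnikov tower of $\mathbf B\mathcal G$ to differential cohomology, following the pattern of the string and fivebrane examples [SSS, FSS1, W1]. Bianchi identities governed by Sullivan models also appear in [FSS2]. The main new ingredient is the vanishing theorem in §4, which makes each stage of the tower fine. This removes every obstruction and gives both uniqueness and Cartan's theorem.

## 2. Preliminaries

Limits, colimits, fibres and quotients of stacks and complexes are taken in the $\infty$-categorical sense. Manifolds are Hausdorff and second countable.

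**Homotopy types.** Let $\mathbb A^p=\{x\in\mathbb R^{p+1}:\sum x_i=1\}$. The homotopy type of a stack is
$$|\mathcal X|=\operatorname*{colim}_p\mathcal X(\mathbb A^p).$$
This functor preserves finite products and is left adjoint to the inclusion of spaces as constant stacks. Two sections in $\mathcal X(M)$ are *concordant* if they are the restrictions at $0$ and $1$ of a section over $M\times\mathbb R$. By [BBP, Theorem 1.1], concordance classes are in natural bijection with $[M,|\mathcal X|]$.

If $\mathcal E\to\mathbf B\mathcal H$ has fibre $\mathcal F$, then $\mathcal E$ is the quotient $\mathcal F/\mathcal H$. Hence $|\mathcal E|=|\mathcal F|/|\mathcal H|$, and
$$|\mathcal F|\to|\mathcal E|\to B\mathcal H\quad\text{is a fibre sequence.}\tag{2.1}$$

**Foliations.** Maps of foliated manifolds are smooth maps sending leaves into leaves, and covers are open covers. A stack on manifolds gives a stack on foliated manifolds by ignoring the foliation of the test object. This operation preserves limits and colimits, and is left adjoint to restriction to ordinary manifolds. We omit it from the notation.

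A *model* is a foliated manifold $U=\mathbb R^m\times\mathbb R^s$ with leaves $\mathbb R^m\times\{y\}$. Every stack is the colimit of the models mapping to it. Indeed, the presheaf colimit has the correct values on models, hence the correct stalks, and stalks detect equivalences of sheaves on manifolds [L, §§7.2.1, 7.2.3]. Since colimits are stable under pullback, any map $\mathcal E\to\mathcal Y$ and any coefficient complex $C$ satisfy
$$R\Gamma(\mathcal E;C)=\lim_{U\to\mathcal Y}R\Gamma(U\times_{\mathcal Y}\mathcal E;C).\tag{2.2}$$
The same holds on the ordinary site, with Cartesian spaces as models.

**Coefficients.** A Lie group or vector space used as coefficients on a stack means its sheaf of smooth maps. We write $\mathcal O=\Omega^0$. The symbol $\Omega$ denotes the graded sheaf of forms, treated one degree at a time, while $\Omega^\bullet$ denotes the de Rham complex.

A complex $C$ of sheaves in nonnegative homological degrees is a commutative group stack, by Dold–Kan. For example, $G[k]=\mathbf B^kG$. If $K$ acts on $C$ and $\mathcal Y$ lies over $\mathbf BK$, cohomology and torsors are always twisted by this action. Then $C$-torsors over $\mathcal Y$ are classified by $H^1(\mathcal Y;C)$. Homotopy classes of sections of a trivial torsor form a principal homogeneous set under $H^0(\mathcal Y;C)$.

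**Postnikov towers.** For a Lie $n$-group, write the Postnikov tower of $\mathcal X=\mathbf B\mathcal G$ as
$$\mathcal X=\mathcal X_n\to\dots\to\mathcal X_1=\mathbf BK.$$
For $k\ge2$, the map $\mathcal X_k\to\mathcal X_{k-1}$ is a $G_k[k]$-torsor, with class $\kappa_k\in H^{k+1}(\mathcal X_{k-1};G_k)$ [L, §7.2.2]. Conversely, any such class defines a next stage. If $G_k$ is compact and $k\ge2$, then $K$ acts on it through $\pi_0K$, because its character group is discrete.

**Lemma 1.**

(a) *If $G$ is a compact abelian Lie group and $k\ge1$, then $R\Gamma(\mathcal Y;\mathcal O)\simeq R\Gamma(\mathcal Y\times\mathbf B^kG;\mathcal O)$ for every stack $\mathcal Y$.*

(b) *If $\mathcal G$ is a compact Lie $n$-group and $V$ is a representation of $K$, then $H^p(\mathbf B\mathcal G;V)=0$ for $p>0$.*

*Proof.* (a) For $k=1$, formula (2.2) reduces us to the complex $C^\infty(U\times G^\bullet)$. Haar integration contracts it onto $C^\infty(U)$. If the assertion holds for $\mathbf B^kG$, it holds for each finite power of $\mathbf B^kG$. It then holds for $\mathbf B^{k+1}G$, which is the simplicial colimit of these powers.

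(b) Over a model mapping to $\mathcal X_{k-1}$, both the $K$-bundle and the $G_k[k]$-torsor are trivial. By (a) and (2.2), $R\Gamma(\mathcal X_k;V)\simeq R\Gamma(\mathcal X_{k-1};V)$. Finally, $H^p(\mathbf BK;V)=0$ for $p>0$ by Haar integration. ∎

## 3. Proof of Theorem A

By [BBP], it suffices to show that a bundle $P$ on $M\times\mathbb R$ has isomorphic restrictions at $0$ and $1$. We adapt the classical covering homotopy argument. We use only that $P$ is locally trivial and that isomorphisms between two bundles form a sheaf of spaces. In particular, isomorphisms over two open sets glue whenever they are homotopic on the intersection.

Suppose $P$ is trivial on $N\times(a,b)$ and on $N\times(c,d)$, where $a<c<b<d$. The trivializations differ by some $g\in\mathcal G(N\times(c,b))$. Choose $b'\in(c,b)$ and a smooth map $r\colon(c,d)\to(c,b)$ equal to the identity on $(c,b')$. Change the second trivialization by $(\mathrm{id}\times r)^*g$. It now agrees with the first on $N\times(c,b')$ up to homotopy, so $P$ is trivial on $N\times(a,d)$. By compactness, each point of $M$ therefore has a neighbourhood $N$ such that $P$ is trivial near $N\times[0,1]$.

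Choose a locally finite partition of unity $\rho_1,\rho_2,\dots$ with supports $C_i$ contained in such neighbourhoods $N_i$. For $0\le i\le\infty$, put
$$f_i(x)=\Big(x,\sum_{j\le i}\rho_j(x)\Big),\qquad P_i=f_i^*P.$$
A trivialization $\tau$ near $N_i\times[0,1]$ gives an isomorphism $(f_i^*\tau)^{-1}f_{i-1}^*\tau$ from $P_{i-1}$ to $P_i$ over $N_i$. Off $C_i$ we have $f_{i-1}=f_i$, so there this isomorphism is homotopic to the identity. Gluing gives an isomorphism $e_i\colon P_{i-1}\to P_i$ on $M$ that is homotopic to the identity off $C_i$.

The open sets $O_j=M\setminus\bigcup_{i>j}C_i$ increase to $M$, and $f_j=f_\infty$ on $O_j$. The composites $e_j\cdots e_1$ define compatible elements of $\pi_0\operatorname{Iso}(P_0,P_\infty)(O_j)$. For a tower of spaces, the map $\pi_0\lim\to\lim\pi_0$ is onto. Hence $P_0\simeq P_\infty$ on $M$. ∎

## 4. A vanishing theorem for natural forms

Let $\mathcal P=\Omega^{k_1}\times\dots\times\Omega^{k_r}$ with all $k_i\ge1$, regarded as a sheaf of sets. Let $\alpha_i$ be its tautological forms, and let $W(\mathcal P)$ be the free graded-commutative algebra on the $\alpha_i$ and $d\alpha_i$.

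**Proposition 2.** *For every foliated manifold $E$, the natural map*
$$\Omega(E)\otimes W(\mathcal P)\to R\Gamma(E\times\mathcal P;\Omega)$$
*is an equivalence. In particular, $H^p(E\times\mathcal P;\Omega^q)=0$ for $p>0$.*

The statement about $H^0$ is a version of the classification of natural operations on forms [FH, NS]. The proof below makes the classical homogeneity argument work on derived sections.

*Proof.* By (2.2), we may take $E$ to be a model. Fix the form degree $q$.

*Step 1: evaluation on $\mathbb R^q$.* For a presheaf of spaces $Z$ on Cartesian spaces, define the complex
$$C(Z)=\lim_{S\to Z}C^\infty(S).$$
For a presheaf $\mathcal Y$ on models, put
$$\mathcal Y^{(q)}(S)=\mathcal Y(\mathbb R^q\times S),\qquad J(\mathcal Y)=C(\mathcal Y^{(q)}),$$
where $\mathbb R^q\times S$ has leaves $\mathbb R^q\times\{s\}$. The functor $J$ takes colimits of presheaves to limits. Thus $J(\mathcal Y)=\lim_{U\to\mathcal Y}J(U)$.

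A form $\omega\in\Omega^q(U)$ defines an element $\iota\omega\in H^0J(U)$ by
$$(\iota\omega)(z)=(z^*\omega)_0(e_1,\dots,e_q).$$
Affine maps $z\colon\mathbb R^q\to U$ show that $\iota$ is injective. Since $J(U)$ has no negative cohomology, $\iota$ is a natural map $\Omega^q(U)\to J(U)$. Taking limits gives
$$\iota\colon R\Gamma(\mathcal Y;\Omega^q)\to J(\mathcal Y).$$

*Step 2: an operator on $J$.* The monoid $\mathrm{Mat}$ of all $q\times q$ matrices acts on $\mathbb R^q$. Pullback gives a map
$$a\colon\mathrm{Mat}\times\mathcal Y^{(q)}\to\mathcal Y^{(q)},\qquad a(g,z)=g^*z.$$
Cayley's operator
$$\Delta=\frac1{q!}\det\Big(\frac{\partial}{\partial g_{ij}}\Big)\Big|_{g=0}\colon\ C^\infty(\mathrm{Mat}\times S)\to C^\infty(S)$$
is natural in $S$. It therefore induces a map $C(\mathrm{Mat}\times Z)\to C(Z)$ for every $Z$. Hence $T=\Delta\circ a^*$ is a natural endomorphism of $J$.

For a $q$-linear form $\tau$ on $\mathbb R^q$, expanding the determinant gives
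$$\Delta\,\tau(ge_{i_1},\dots,ge_{i_q})=(\operatorname{Alt}\tau)(e_{i_1},\dots,e_{i_q}).\tag{4.1}$$
So $T\iota=\iota$ on $H^0J(U)$. A natural map $\Omega^q(U)\to J(U)$ is determined by its effect on $H^0$. Therefore $T\iota\simeq\iota$ for every $\mathcal Y$.

*Step 3: computation of $T$.* We claim that, for $\mathcal Y=U\times\mathcal P$:

- $T$ is zero on $H^pJ(\mathcal Y)$ for $p>0$;
- on $H^0$, the image of $T$ is the image under $\iota$ of the degree $q$ part of $\Omega(U)\otimes W(\mathcal P)$.

Here $Z=\mathcal Y^{(q)}$ is the presheaf of smooth families of tuples $z=(y,f,\alpha)$, where $y\in\mathbb R^s$, $f\colon\mathbb R^q\to\mathbb R^m$ and $\alpha_i\in\Omega^{k_i}(\mathbb R^q)$. Let $jz$ be obtained by replacing $f$ and the coefficients of the $\alpha_i$ by their Taylor polynomials of order $q$ at $0$.

All $g$-derivatives of $g^*z-g^*jz$ of order at most $q$ vanish at $g=0$. Taylor's formula with integral remainder gives maps of presheaves $\rho_I\colon\mathrm{Mat}\times Z\to Z$ such that
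$$g^*z=g^*jz+\sum_{|I|=q+1}g^I\rho_I(g,z).$$
Introduce real variables $t=(t_I)$ and put
$$c(g,t,z)=g^*jz+\sum_I t_I\rho_I(g,z).$$
Substituting $t_I=g^I$ gives $a$, while substituting $t=0$ gives $a\circ(\mathrm{id}\times j)$. Every smooth function $h(g,t,s)$ satisfies
$$\Delta\, h(g,(g^I),s)=\Delta\, h(g,0,s).$$
This is an equality of operators, natural in $S$. It passes to the limit over $S\to Z$, and composing with $c^*$ gives $T\simeq j^*T$.

The map $j$ factors through a finite-dimensional vector space of polynomials. That space is representable, so its complex $C$ has no higher cohomology. This proves the first assertion.

Now let $\varphi\in H^0J(\mathcal Y)$. Then $T\varphi(z)=\Delta\,\varphi(g^*jz)$. On polynomials, $\varphi$ is an ordinary smooth function of $(f(0),y)\in U$ and of the tensors
$$\partial^lf^a(0)\quad(l\ge1),\qquad\partial^l\alpha_i(0)\quad(l\ge0).$$
These are covariant tensors of positive rank, on which $g$ acts by pullback. Expand $\varphi$ to order $q$ in their components. Only monomials of total rank $q$ contribute to $\Delta$.

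By (4.1), each such monomial contributes the alternation of a tensor product. This vanishes if a factor has $l\ge2$, since derivatives commute. Otherwise it is a multiple of a wedge product of the $df^a$, $\alpha_i$ and $d\alpha_i$. Its coefficient is a smooth function on $U$. Together with $T\iota=\iota$, this proves the claim.

*Step 4: conclusion.* Apply the claim with $\mathcal P$ a point. It shows that the natural composite
$$\Omega^q(U)\xrightarrow{\iota}J(U)\to\operatorname{colim}\big(J(U)\xrightarrow{T}J(U)\xrightarrow{T}\cdots\big)$$
is an equivalence. So $\iota$ has a retraction that is natural in $U$. Taking limits, we find that $H^p(\mathcal Y;\Omega^q)$ injects into the $T$-fixed part of $H^pJ(\mathcal Y)$ for every $\mathcal Y$.

The claim now gives $H^p(U\times\mathcal P;\Omega^q)=0$ for $p>0$. It also shows that $\Omega(U)\otimes W(\mathcal P)$ maps onto $H^0$.

For injectivity, evaluate on $U\times\mathbb R^N$ with the $\alpha_i$ pulled back from $\mathbb R^N$. The values of $\alpha_i$ and $d\alpha_i$ at $0$ can be prescribed independently. For large $N$, take each to be a sum of $q$ wedge monomials, all in disjoint sets of coordinates. Then the monomials of $W(\mathcal P)$ of degree at most $q$ have linearly independent values. ∎

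We apply this to the two building blocks of the construction. The first is the stack $\mathbf B_\nabla K=(\Omega^1\otimes\mathfrak g_1)/K$ of $K$-bundles with a connection along the leaves. The following argument is close to Bott's [Bo].

**Lemma 3.** *For compact $K$, evaluation on the curvature gives an equivalence*
$$(\mathrm{Pol}_1\otimes V)^K\simeq R\Gamma(\mathbf B_\nabla K;\Omega\otimes V).$$

*Proof.* The nerve of the gauge action has terms $K^p\times(\Omega^1\otimes\mathfrak g_1)$. By Proposition 2, we may compute with the cosimplicial space of $V$-valued forms on these terms.

The forms on the $p$-th term are freely generated over $C^\infty(K^p)$ by the components of the $p$ Maurer–Cartan forms, of $A$, and of $dA$. Replace $dA$ by the curvature. Replace the degree one generators by the connection forms $A^{(0)},\dots,A^{(p)}$ at the $p+1$ vertices. Both substitutions are invertible.

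The structure maps send each $A^{(i)}$ to some $A^{(j)}$, and the curvature transforms by the adjoint action. So the cosimplicial space is the levelwise tensor product
$$C^\infty(K^\bullet,\mathrm{Pol}_1\otimes V)\otimes\big(\textstyle\bigwedge\mathfrak g_1^*\big)^{\otimes(\bullet+1)}.$$
The first factor is the smooth group cochain complex. By Haar integration, its cohomology is the space of invariants, in degree zero. The second is the Amitsur complex of $\bigwedge\mathfrak g_1^*$, which the augmentation contracts onto $\mathbb R$. The Eilenberg–Zilber theorem finishes the proof. ∎

The second building block is the Deligne complex. For compact $G_k$ with $k\ge2$, put
$$D_k=\big[G_k\xrightarrow{d\log}\Omega^1\otimes\mathfrak g_k\xrightarrow{d}\cdots\xrightarrow{d}\Omega^k\otimes\mathfrak g_k\big],\qquad D_k^+=\big[\Omega^1\otimes\mathfrak g_k\to\cdots\to\Omega^k\otimes\mathfrak g_k\big],$$
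with the last terms in degree zero. Since $K$ acts on $G_k$ through a finite group, it acts on both complexes. There is an exact sequence
$$0\to D_k^+\to D_k\to G_k[k]\to0\tag{4.2}$$
and a curvature map $d\colon D_k\to\Omega^{k+1}\otimes\mathfrak g_k$. We also put $D_1^+=\Omega^1\otimes\mathfrak g_1$, with the adjoint action.

**Lemma 4.** *For a model $U$ and $k\ge2$, evaluation on the curvature gives an equivalence*
$$\Omega(U)\otimes\operatorname{Sym}(\mathfrak g_k^*[-k-1])\simeq R\Gamma(U\times D_k;\Omega).$$

*Proof.* Let $N_\bullet$ be the Dold–Kan simplicial sheaf of $D_k$. Each $N_p$ has the form $G_k^m\times\mathcal P$. Proposition 2 shows that the right side is computed by
$$\Omega(U\times N_\bullet)=C^\bullet\otimes\operatorname{Sym}(L^\bullet).$$
Here $C^p=\Omega(U)\otimes_{C^\infty(U)}C^\infty(U\times G_k^m)$. The space $L^p$ is spanned by the components of the Maurer–Cartan forms, the tautological forms, and their differentials. The structure maps preserve $L^\bullet$, because they are sums of identities and differentials of $D_k$.

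The factor $C^\bullet$ is a finite sum of copies of the complex computing $R\Gamma(U\times\mathbf B^kG_k;\mathcal O)$. By Lemma 1(a), it resolves $\Omega(U)$.

The normalized complex of $L^\bullet$ is $\mathfrak g_k^*$ tensored with
$$\langle\alpha_k,d\alpha_k\rangle\to\langle\alpha_{k-1},d\alpha_{k-1}\rangle\to\cdots\to\langle\alpha_1,d\alpha_1\rangle\to\langle\theta\rangle,$$
where $\alpha_j$ is the tautological $j$-form and $\theta$ is the Maurer–Cartan form. Its differential sends $\alpha_j$ to $d\alpha_{j-1}$ for $j>1$, sends $\alpha_1$ to $\theta$, and kills each $d\alpha_j$. The only cohomology is $\mathfrak g_k^*\otimes\langle d\alpha_k\rangle$, in degree zero.

So $L^\bullet$ is cosimplicially homotopy equivalent to this constant subobject. Applying $\operatorname{Sym}$ levelwise preserves such equivalences. The Eilenberg–Zilber theorem again finishes the proof. ∎

## 5. Proof of Theorem B

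On a fine stack $\mathcal Y$, the cohomology of $D_k^+$ is computed by its complex of global sections. Hence
$$H^i(\mathcal Y;D_k^+)=0\quad(i>0),\qquad\Omega^k(\mathcal Y;\mathfrak g_k)\to H^0(\mathcal Y;D_k^+)\ \text{ is onto}.\tag{5.1}$$

### 5.1 Construction

We construct stacks $\widehat{\mathcal X}_k\to\mathcal X_k$, carrying forms $F_2,\dots,F_{k+1}$, such that evaluation on these forms gives
$$(\mathrm{Pol}_k\otimes V)^K\simeq R\Gamma(\widehat{\mathcal X}_k;\Omega\otimes V)\quad\text{for every }V.\tag{5.2}$$
In particular, each $\widehat{\mathcal X}_k$ is fine. By Lemma 3, we may start with $\widehat{\mathcal X}_1=\mathbf B_\nabla K$.

Suppose $\widehat{\mathcal X}_{k-1}$ has been constructed. By (5.1), both $H^1$ and $H^2$ of $D_k^+$ vanish on it. By (4.2), the $G_k[k]$-torsor $\widehat{\mathcal X}_{k-1}\times_{\mathcal X_{k-1}}\mathcal X_k$ therefore lifts to a $D_k$-torsor
$$\widehat{\mathcal X}_k\to\widehat{\mathcal X}_{k-1},$$
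and *the space of such lifts is connected*. The resulting map
$$\widehat{\mathcal X}_k\to\widehat{\mathcal X}_{k-1}\times_{\mathcal X_{k-1}}\mathcal X_k\tag{5.3}$$
is a $D_k^+$-torsor.

The torsor induced along $d\colon D_k\to\Omega^{k+1}\otimes\mathfrak g_k$ is trivial, again because $\widehat{\mathcal X}_{k-1}$ is fine. A trivialization is a form $F_{k+1}\in\Omega^{k+1}(\widehat{\mathcal X}_k;\mathfrak g_k)$ with
$$F_{k+1}(x+\beta)=F_{k+1}(x)+d\beta\qquad(\beta\in D_k).\tag{5.4}$$

To prove (5.2), put $\Sigma=\operatorname{Sym}(\mathfrak g_k^*[-k-1])$. For each model $U\to\widehat{\mathcal X}_{k-1}$, evaluation on $F_{k+1}$ gives a natural map
$$\Omega(U;\Sigma\otimes V)\to R\Gamma\big(U\times_{\widehat{\mathcal X}_{k-1}}\widehat{\mathcal X}_k;\ \Omega\otimes V\big).$$
Over $U$ the $K$-bundle is trivial. So is the $D_k$-torsor, since $H^1(U;D_k)=H^{k+1}(U;G_k)=0$. In a trivialization, (5.4) says that $F_{k+1}$ is the curvature of $D_k$ plus a form on $U$. Translating the generators by that form is an automorphism of $\Omega(U)\otimes\Sigma$. So the displayed map is an equivalence by Lemma 4.

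Take the limit over $U$. Since $\Sigma$ is finite-dimensional in each degree, (2.2) and the induction hypothesis give
$$R\Gamma(\widehat{\mathcal X}_k;\Omega\otimes V)\simeq R\Gamma(\widehat{\mathcal X}_{k-1};\Omega\otimes\Sigma\otimes V)\simeq(\mathrm{Pol}_k\otimes V)^K.$$

Define $\mathbf B_\nabla\mathcal G=\widehat{\mathcal X}_n$. Put $\mathcal Y_0=\mathcal X$ and $\mathcal Y_k=\widehat{\mathcal X}_k\times_{\mathcal X_k}\mathcal X$. This gives a tower
$$\mathbf B_\nabla\mathcal G=\mathcal Y_n\to\mathcal Y_{n-1}\to\dots\to\mathcal Y_0=\mathbf B\mathcal G\tag{5.5}$$
in which $\mathcal Y_k\to\mathcal Y_{k-1}$ is a $D_k^+$-torsor. For $k=1$, this is the usual affine structure on connections. Write $p_k\colon\mathcal Y_n\to\mathcal Y_k$ for the projections.

### 5.2 Uniqueness

By (5.1), a map from a fine stack lifts through every stage of (5.5).

Next observe that an automorphism of $\widehat{\mathcal X}_{k-1}$ over $\mathcal X_{k-1}$ lifts to an automorphism of $\widehat{\mathcal X}_k$ over $\mathcal X_k$. Indeed, pulling back along it gives a second $D_k$-torsor lifting the same $G_k[k]$-torsor, and the space of lifts is connected. Iterating, we can lift the automorphism to $\mathcal Y_n$.

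Let $\phi$ be an endomorphism of $\mathcal Y_n$ over $\mathcal Y_{k-1}$. Then $p_k\phi$ and $p_k$ are two lifts of $p_{k-1}$. By (5.1), they differ by a form $\eta\in\Omega^k(\mathcal Y_n;\mathfrak g_k)$. By (5.2) and degree, $\eta$ is a polynomial in $F_2,\dots,F_k$. So it is zero if $k=1$, and otherwise comes from $\widehat{\mathcal X}_{k-1}$.

In the latter case, translation by $-\eta$ is an automorphism of the torsor (5.3). Lift it to an automorphism $\psi$ of $\mathcal Y_n$. Then $p_k\psi\phi\simeq p_k$, so $\psi\phi$ is an endomorphism over $\mathcal Y_k$.

Start with any endomorphism $\phi$ over $\mathcal Y_0$ and apply this for $k=1,\dots,n$. We obtain an automorphism whose composite with $\phi$ is the identity. Thus $\phi$ is an equivalence.

Finally, two fine stacks with both properties map to each other over $\mathbf B\mathcal G$. Both composites are equivalences, so the maps are equivalences. This proves part 1.

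### 5.3 Existence

Manifolds are fine, so every bundle $P$ on $M$ has a connection.

For a Cartesian space $S$, let $\mathcal A_k(S)$ be the space of lifts to $\mathcal Y_k$ of the pullback of $P$ to $M\times S$, foliated along $M$. The *space of connections* on $P$ is $|\mathcal A_n|$.

By (5.1), $\mathcal A_{k-1}$ is the quotient of $\mathcal A_k$ by the group $S\mapsto\Gamma(M\times S;D_k^+)$. Each level of the Dold–Kan model of this group is a presheaf of modules over smooth functions on $S$. Each level therefore has contractible homotopy type, by scalar multiplication, and so does the group. Hence $|\mathcal A_k|\simeq|\mathcal A_{k-1}|$. Since $\mathcal A_0$ is a point, part 2 follows.

### 5.4 Local form

Map $\mathcal P_k=\prod_{j\le k}\Omega^j\otimes\mathfrak g_j$ to $\mathcal X$ by the trivial bundle. It is fine by Proposition 2. We define lifts $s_k\colon\mathcal P_k\to\mathcal Y_k$.

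Let $s_1(A_1)$ be the connection $d+A_1$. Given $s_{k-1}$, lift it to $\tilde s\colon\mathcal P_{k-1}\to\mathcal Y_k$ and put $s_k=\tilde s+A_k$. By (5.4),
$$s_k^*F_{k+1}=dA_k+c_k,\qquad c_k=\tilde s^*F_{k+1}.$$
By Proposition 2, $c_k$ is a polynomial in the $A_j$ and $dA_j$ with $j<k$.

Let $\nabla$ be a connection on the trivial bundle over a foliated manifold. Suppose that $p_{k-1}\nabla\simeq s_{k-1}(A_1,\dots,A_{k-1})$. By (5.1), $p_k\nabla$ differs from $\tilde s(A_1,\dots,A_{k-1})$ by a global form $A_k$. Induction gives $\nabla\simeq s_n(A_1,\dots,A_n)$. This proves part 3.

### 5.5 Invariants

Equation (5.2) gives $\Omega(\mathbf B_\nabla\mathcal G)=I(\mathcal G)$.

The answer is the same if naturality is required only on ordinary manifolds. A natural form $\omega$ on ordinary manifolds extends uniquely to foliated ones by applying it leaf by leaf, provided the result is smooth. Locally, a connection is $s_n(A)$ for a tuple $A$ of leafwise forms. Extend $A$ to ordinary forms $\tilde A$ on the chart. Then $\omega(s_n(\tilde A))$ is a smooth form with the required restrictions to the leaves.

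For $k\ge2$, the bundle associated with $\mathfrak g_k$ is flat. So $dF_{k+1}$ is a form on $\widehat{\mathcal X}_k$, and by (5.2) it is a polynomial $b_k$ of degree $k+2$. There are no generators of degree one, so $b_k$ does not involve $F_{k+1}$. This proves part 4.

### 5.6 Cartan's theorem

Consider the multiplicative maps
$$I(\mathcal G)=\Omega^\bullet(\mathbf B_\nabla\mathcal G)\longrightarrow R\Gamma(\mathbf B_\nabla\mathcal G;\Omega^\bullet)\longleftarrow R\Gamma(\mathbf B\mathcal G;\Omega^\bullet)\simeq C^*(B\mathcal G;\mathbb R).$$
The last equivalence follows from the Poincaré lemma on ordinary manifolds and the adjunctions in §2. The first arrow is a quasi-isomorphism by the hypercohomology spectral sequence, since $\mathbf B_\nabla\mathcal G$ is fine.

For the second arrow, (5.5) and (2.2) reduce us to showing that
$$\Omega^\bullet(U)\to R\Gamma(U\times D_k^+;\Omega^\bullet)$$
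is a quasi-isomorphism for each model $U$. The stack $D_k^+$ is the colimit of a simplicial sheaf whose terms have the form $\mathcal P$. For each term, Proposition 2 gives
$$R\Gamma(U\times\mathcal P;\Omega^\bullet)\simeq\Omega^\bullet(U)\otimes W(\mathcal P)\simeq\Omega^\bullet(U),$$
because $W(\mathcal P)$ is freely generated by an acyclic complex. Taking the cosimplicial limit proves the assertion.

We obtain $H^*(I(\mathcal G))\cong H^*(B\mathcal G;\mathbb R)$. If $[\omega]$ corresponds to $c$, the two classes agree in the de Rham hypercohomology of $\mathbf B_\nabla\mathcal G$. Pulling back along a connection on $P$ gives $[\omega(F)]=c(P)$. This proves part 5 and Theorem B. ∎

## 6. Proof of Theorem C

We work on the ordinary site. Put $\Gamma=\pi_0K$.

For a compact abelian Lie group $G_k$ with a $\Gamma$-action, let $\Pi_k$ be the complex of *discrete* $\Gamma$-modules $[\mathfrak g_k\xrightarrow{\exp}G_k]$, in homological degrees $1$ and $0$. Its homology groups are $\pi_1G_k$ and $\pi_0G_k$. It is quasi-isomorphic to the corresponding complex of smooth sheaves. So there is a fibre sequence
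$$\mathfrak g_k\to G_k\to\Pi_k,\tag{6.1}$$
whose first two terms are smooth sheaves.

The image of $\kappa_k$ under (6.1) has discrete coefficients, so it defines a $\Pi_k[k]$-torsor over $|\mathcal X_{k-1}|$. *This torsor is $|\mathcal X_k|$.* Indeed, by (2.1), the comparison map on fibres is $|G_k[k]|\to\Pi_k[k]$. That map is an equivalence because $|\mathfrak g_k[k]|$ is contractible.

Thus the fibre of $B\mathcal G\to BK$ is built from the spaces $\Pi_k[k]$ with $2\le k\le n$. Each has a finite $\pi_k$, a lattice $\pi_{k+1}$, and no other homotopy. The conditions on $\Phi$ follow.

**Full faithfulness.** Put $\mathcal Z_k=\mathcal X_k\times_{|\mathcal X_k|}|\mathcal X|$. Then
$$\mathcal Z_n=\mathcal X,\qquad\mathcal Z_1=\mathbf BK\times_{BK}B\mathcal G.$$
By (6.1), $\mathcal Z_k\to\mathcal Z_{k-1}$ is a $\mathfrak g_k[k]$-torsor.

Let $\mathcal G'$ be another compact Lie $n$-group over $K$. By Lemma 1(b), $H^k(\mathbf B\mathcal G';\mathfrak g_k)$ and $H^{k+1}(\mathbf B\mathcal G';\mathfrak g_k)$ vanish. So each map $\mathbf B\mathcal G'\to\mathcal Z_{k-1}$ has a nonempty connected space of lifts to $\mathcal Z_k$.

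Hence homotopy classes of maps $\mathbf B\mathcal G'\to\mathcal X$ over $\mathbf BK$ agree with those of maps to $\mathcal Z_1$. By adjunction, these are the homotopy classes of maps $B\mathcal G'\to B\mathcal G$ over $BK$.

**Essential surjectivity.** Let $X\to BK$ have fibre $\Phi$ as in the theorem. We construct compact stages $\mathcal X_k$ and maps $X\to|\mathcal X_k|$ over $BK$. The fibre $\Phi_k$ will be $k$-connected, with
$$\pi_{k+1}\Phi_k=\operatorname{tors}\pi_{k+1}\Phi,\qquad\pi_i\Phi_k=\pi_i\Phi\quad(i>k+1).$$
Start with $\mathcal X_1=\mathbf BK$.

Given $Y=|\mathcal X_{k-1}|$, replace $X\to Y$ by an inclusion. Let $C=C_*(\tilde Y,\tilde X)$ be the relative chain complex of the universal covers, a complex of $\Gamma$-modules. Write $H_i$ for its homology. By the relative Hurewicz theorem, $H_i=0$ for $i\le k$, and $H_{k+1}=\pi_k\Phi_{k-1}$ is finite.

Moreover, both maps
$$\pi_{k+1}\Phi_{k-1}\to H_{k+1}(\Phi_{k-1})\to H_{k+2}$$
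are onto with torsion kernel. For the first, use the Hurewicz theorem and its version modulo finite groups. For the second, use the relative Serre spectral sequence
$$E^2_{p,q}=H_p(\tilde Y;\tilde H_{q-1}\Phi_{k-1}).$$
Here $E^2_{1,k+1}=0$, and the only differential into $E^2_{0,k+2}$ comes from the torsion group $E^2_{2,k+1}$.

Put $Q=C_{k+2}/\partial C_{k+3}$, and let $Z$ be the group of $(k+1)$-cycles. There is an exact sequence
$$0\to H_{k+2}\to Q\xrightarrow{\partial}Z\to H_{k+1}\to0.$$
Put $\mathfrak g_k=H_{k+2}\otimes\mathbb R$. By divisibility and averaging over $\Gamma$, the map $H_{k+2}\to\mathfrak g_k$ extends to a $\Gamma$-map $r\colon Q\to\mathfrak g_k$. Define
$$G_k=(\mathfrak g_k\oplus Z)/\{(r(x),-\partial x):x\in Q\}.$$
The map $\mathfrak g_k\to G_k$ has kernel the lattice $H_{k+2}/\mathrm{tors}$ and cokernel the finite group $H_{k+1}$. So $G_k$ is a compact abelian Lie group with a $\Gamma$-action.

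The maps
$$C\simeq\tau_{\ge k+1}C\to[Q\to Z]\to\Pi_k[k+1]$$
define a class in $H^{k+1}(Y,X;\Pi_k)$. This is a $\Pi_k[k]$-torsor on $Y$ with a section over $X$. By (6.1) and Lemma 1(b), its class on $Y$ comes from some $\kappa_k\in H^{k+1}(\mathcal X_{k-1};G_k)$. This defines $\mathcal X_k$, and the section gives a map $X\to|\mathcal X_k|$.

On fibres over $Y$, this map is an isomorphism on $\pi_k$ and the quotient by torsion on $\pi_{k+1}$. So $\Phi_k$ has the required homotopy groups. For $k=n$ it is contractible, and $X\simeq|\mathcal X_n|$. This proves part 1.

**Reduction to compact groups.** Now suppose only that each $G_k$ has finitely many components. Let $G_k^c$ be a maximal compact subgroup. Its inclusion in $G_k$ is a homotopy equivalence. For $k\ge2$, it is the unique maximal compact subgroup, and $G_k/G_k^c$ is a vector group.

Start with $\mathcal X_1^c=\mathbf BG_1^c\to\mathcal X_1$. Given $\mathcal X_{k-1}^c\to\mathcal X_{k-1}$, Lemma 1(b) gives
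$$H^{k+1}(\mathcal X^c_{k-1};G_k/G_k^c)=0.$$
So the pullback of $\kappa_k$ lifts to coefficients in $G_k^c$. This defines $\mathcal X_k^c\to\mathcal X_k$. By (2.1) and induction, it is an equivalence on homotopy types. Take $\mathbf B\mathcal G^c=\mathcal X_n^c$. ∎

## 7. Examples and consequences

For $n=1$, the construction gives ordinary connections. For $\mathbf B\mathcal G=\mathbf B^nU(1)$, it gives Deligne cocycles. Theorem B(1) characterizes both by the same property.

**The string 2-group.** Let $G$ be compact, simple and simply connected, and let $c$ be its quadratic invariant polynomial. Then
$$I(\mathrm{String}(G))=\operatorname{Sym}(\mathfrak g^*[-2])^G\otimes\textstyle\bigwedge(F_3),\qquad dF_3=\lambda\,c(F_2).$$
The constant $\lambda$ is nonzero because $B\mathrm{String}(G)$ is 4-connected. Since $c$ is not a zero divisor, the cohomology is $H^*(BG;\mathbb R)/\langle c\rangle$. This recovers Theorem 2 of [BS] over $\mathbb R$, with each class computed from the curvature of an arbitrary connection.

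**Arbitrary Postnikov systems.** Let $X$ be simply connected, with finitely many nonzero homotopy groups, all finitely generated. Apply Theorem C to the map $X\to BK$, where $K$ is the torus with lattice $\pi_2X/\mathrm{tors}$. It gives a compact Lie $n$-group $\mathcal G$ with $B\mathcal G\simeq X$. Thus $[M,X]$ is the set of isomorphism classes of $\mathcal G$-bundles on $M$, and every real cohomology class of $X$ is represented by a curvature polynomial.

**Secondary invariants.** For compact $\mathcal G$ and $m\ge2$, Lemma 1(b) gives
$$H^m(B\mathcal G;\mathbb Z)\cong H^{m-1}(\mathbf B\mathcal G;U(1)).$$
Since $\mathbf B_\nabla\mathcal G$ is fine, the pullback of any such class lifts to Deligne cohomology. So every integral characteristic class of $\mathcal G$-bundles has a natural Cheeger–Simons refinement.
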